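# Ties, Hall Violators, and Strong Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We are given a bipartite graph of hospitals and residents with $n$ vertices and $m$ edges. Hospitals have capacities, and every vertex ranks its incident edges, with ties allowed. A matching is *strongly stable* if no edge outside it makes one endpoint better off and the other no worse off. Such a matching need not exist. The best known bound for finding one, or deciding that there is none, is $O(nm)$; for unit capacities it dates from 2004. We give a deterministic algorithm that runs in $m^{1+o(1)}$ time. This determines the complexity of the problem up to a subpolynomial factor. The same bound holds with forced and forbidden edges.

The algorithm is a one-way search for a dual certificate, stated in the style of the popular arborescence algorithm of Kavitha, Makino, Schlotter, and Yokoi. It keeps no matching and needs only a sequence of minimal Hall violators in a changing graph. We find all of them in almost-linear total time by maintaining vertex potentials with the min-ratio cut data structure of van den Brand et al.

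## 1 Introduction

Let $G=(H\cup R,E)$ be a bipartite graph with $n$ vertices, $m$ edges, and no isolated vertex. The vertices in $H$ are *hospitals* and those in $R$ are *residents*. Each hospital $h$ has an integer capacity $q_h\ge1$. Each vertex $v$ has a weak ranking of its set $\delta(v)$ of incident edges, given as a list of ties from best to worst. We write $e\succ_v f$ if $v$ strictly prefers $e$ to $f$. In the following example all capacities are 1, and parentheses enclose ties.

| Hospitals | Residents |
|---|---|
| $a:\ x\succ y$ | $x:\ c\succ(a\ b)$ |
| $b:\ x\succ z$ | $y:\ a\succ c$ |
| $c:\ (y\ z)\succ x$ | $z:\ b\succ c$ |

A *matching* is a set $M\subseteq E$ with at most one edge at each resident and at most $q_h$ edges at each hospital $h$. Let $M(v)=M\cap\delta(v)$, and call $v$ *full* if it has no room for another edge. An endpoint $v$ of an edge $f\notin M$ votes on $f$ as follows:

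$$\mathrm{vote}_v(f)=\begin{cases}+1&\text{if $v$ is not full, or prefers $f$ to a worst edge of $M(v)$;}\\ 0&\text{if $v$ is full and $f$ is tied with a worst edge of $M(v)$;}\\ -1&\text{otherwise.}\end{cases}$$

**Definition 1.1.** An edge $f=hr\notin M$ *blocks* $M$ if $\mathrm{vote}_h(f)+\mathrm{vote}_r(f)>0$. A matching is *strongly stable* if no edge blocks it.

In the example, $\{ax,bz,cy\}$ is blocked by $bx$, because $b$ gains and $x$ is indifferent. The matching $\{ay,bz,cx\}$ is strongly stable. Now change the instance so that $x$ ties all three hospitals. In any matching, one of $a,b$ does not get $x$, and its edge to $x$ blocks. So the changed instance has no strongly stable matching.

**The strongly stable matching problem.** The task is to find a strongly stable matching or to decide that there is none. Irving [11] solved it in $O(n^4)$ time for complete lists and unit capacities. Manlove [19] gave an $O(m^2)$ algorithm for incomplete lists, and Irving, Manlove, and Scott [12] obtained the same bound with capacities. In 2004, Kavitha, Mehlhorn, Michail, and Paluch [16] reached $O(nm)$ for unit capacities. Kunysz [17] later obtained $O(nm)$ for arbitrary capacities. To our knowledge, it has remained open whether this bound can be improved.

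If all capacities are 1 and every list is a single tie, then the strongly stable matchings are exactly the perfect matchings. Bipartite perfect matchings can now be found in almost-linear time [3, 6]. This does not by itself speed up the algorithms above, since they solve up to $\Theta(m)$ matching problems, each determined by the outcome of the previous one. We show that the whole problem can nevertheless be solved within the same bound.

**Theorem 1.1.** *There is a deterministic algorithm that finds a strongly stable matching in $G$, or decides that none exists, in $m^{1+o(1)}$ time.*

**Forced and forbidden edges.** An application may require some pairs to be matched and rule out others. A forbidden edge can still block, so it cannot simply be deleted. Cseh and Heeger [7] survey and classify such problems. These constraints do not increase our running time.

**Theorem 1.2.** *Given $E^+,E^-\subseteq E$, one can find a strongly stable matching $M$ with $E^+\subseteq M$ and $M\cap E^-=\emptyset$, or decide that none exists, in deterministic $m^{1+o(1)}$ time.*

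### 1.1 Background

With strict rankings, strong stability is the stability of Gale and Shapley [9], and a solution can always be found in linear time; see [10]. With ties, Kunysz, Paluch, and Ghosal [18] represent all strongly stable matchings of a unit-capacity instance in $O(nm)$ time. Kamiyama [13] studies a generalization to matroids. The book [20] gives an account of the area.

Our data structure is related to online bipartite matching, where the vertices of one side arrive one at a time. Bosek, Leniowski, Sankowski, and Zych [1] maintain a maximum matching in that model in $O(m\sqrt n)$ total time.

Almost-linear algorithms are known for several flow problems under edge insertions [5] and under edge deletions [2]. The algorithm of [2] detects the first moment at which a flow problem becomes infeasible. Our problem can become infeasible $\Theta(m)$ times, and each time we must locate the obstruction and continue. Both papers also maintain strongly connected components by letting an interior point method run until the status of an edge becomes evident. Section 4 borrows that idea.

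### 1.2 An overview of our algorithm

**Dual certificates.** Kavitha, Makino, Schlotter, and Yokoi [15], building on [14], certify the popularity of an arborescence by a chain of edge sets. The chain determines a subgraph of admissible edges. Their algorithm begins with an extreme chain and moves it in one direction whenever that subgraph contains no solution. Their main lemma says that the chain never moves past a true certificate.

We state our algorithm for strong stability in the same terms. Our certificate is a chain $C_1\subseteq C_2\subseteq E$, and admissibility has the same form as in [15]. An edge must be undominated in one set and must dominate every other edge of a second set. When the admissible edges cannot fill the hospitals, we move the chain at a minimal Hall violator. The treatment of forbidden edges also comes from [15].

The violators play the role of Irving's critical sets [11], and the counting step in our main lemma is that of the auction of Demange, Gale, and Sotomayor [8]. The gain from the certificate view is a correctness proof that refers to no tentative matching and tolerates a partly outdated graph. We can therefore dispense with augmenting paths.

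**Hall violators.** To find the violators, we keep track of which edges lie in *some* feasible assignment, without storing an assignment. We maintain vertex potentials and decrease a barrier function of their slacks. If an edge's slack becomes large, duality shows that it lies in no assignment. If no cut decreases the barrier function appreciably, every remaining edge lies in one. The function increases by only $O(m\log m)$ over the entire run, which bounds the total work.

We use two algorithmic results as black boxes: the min-ratio cut structure of [2], stated as Fact 4.1, and one deterministic $m^{1+o(1)}$-time maximum flow computation [3].

**Organization of the paper.** Section 2 defines the certificates, and Section 3 gives the search for one. Section 4 implements the data structure used by the search. Section 5 proves Theorem 1.2. Appendix A traces the algorithm on the two instances above.

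## 2 Dual Certificates

Let $k_h$ be the number of ties in the list of hospital $h$. For $e\in\delta(h)$, let $\mathrm{rk}(e)\in\{1,\dots,k_h\}$ be the position of the tie containing $e$.

A *threshold vector* $\tau$ gives each hospital a value $\tau(h)\in\{1,\dots,k_h+1\}$. We call $h$ *open* if $\tau(h)\le k_h$. The vector defines the chain

$$C_1(\tau)=\{hr\in E:\mathrm{rk}(hr)<\tau(h)\}\ \subseteq\ C_2(\tau)=\{hr\in E:\mathrm{rk}(hr)\le\tau(h)\}.$$

Let $R(\tau)$ be the set of residents with an edge in $C_2(\tau)$. An edge $e=hr\in C_2(\tau)$ is *admissible* if

- **(a)** no $f\in C_2(\tau)\cap\delta(r)$ satisfies $f\succ_r e$, and
- **(b)** $e\succ_r f$ for every $f\in C_1(\tau)\cap\delta(r)$ other than $e$.

Let $E(\tau)$ be the set of admissible edges. We write $C_1$ and $C_2$ when $\tau$ is clear.

**Lemma 2.1.** *A matching $M$ is strongly stable if and only if there is a threshold vector $\tau$ such that (i) $M\subseteq E(\tau)$, (ii) every open hospital is full, and (iii) $M$ covers $R(\tau)$.*

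We call such a $\tau$ a *dual certificate* for $M$.

*Proof.* Let $M$ be strongly stable. If $h$ is full, let $\tau(h)$ be the largest rank in $M(h)$; otherwise let $\tau(h)=k_h+1$. Then $M\subseteq C_2$ and (ii) holds. The hospital's vote on an edge outside $M$ is $+1$ on $C_1$ and $0$ on $C_2\setminus C_1$.

Since no edge blocks, the resident's vote is at most $0$ on $C_2\setminus M$. This gives (iii), and also (a) for the edges of $M$. Likewise the resident's vote is $-1$ on $C_1\setminus M$, which gives (b).

Conversely, assume (i)–(iii) and let $f=hr\notin M$.

- If $f\notin C_2$, then $h$ is open and hence full. As $M\subseteq C_2$, its vote is $-1$.
- If $f\in C_2\setminus C_1$, then $h$ is again open and full, and its vote is at most $0$. By (iii) and (a), the vote of $r$ is at most $0$.
- If $f\in C_1$, the vote of $r$ is $-1$ by (iii) and (b).

So $f$ does not block. ∎

The next two claims describe the admissible edges at a hospital and at a resident.

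**Claim 2.1.** *If $\tau\le\sigma$ and $\tau(h)=\sigma(h)$, then $E(\sigma)\cap\delta(h)\subseteq E(\tau)$.*

*Proof.* For $i=1,2$ we have $C_i(\tau)\subseteq C_i(\sigma)$, and these sets agree on $\delta(h)$. Conditions (a) and (b) are weaker for the smaller sets. ∎

**Claim 2.2.** *Let $e\ne f$ be edges at a resident $r$.*

1. *If both are admissible, then $r$ ties them and neither lies in $C_1$.*
2. *If both lie in $C_2\setminus C_1$ and $r$ ties them, then both are admissible or neither is.*

*Proof.* In part 1, condition (a) forces a tie, and then (b) keeps both edges out of $C_1$. For part 2, note that for an edge of $C_2\setminus C_1$, conditions (a) and (b) depend only on its position in the list of $r$. ∎

## 3 Our Algorithm

We fix a set $E_0\subseteq E$ of forbidden edges and call a strongly stable matching disjoint from $E_0$ a *solution*. Theorem 1.1 is the case $E_0=\emptyset$.

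**The data structure.** It stores a set $X\subseteq H$, an integer *demand* $t_h\ge0$ for each $h\in X$, and a set $F$ of edges between $X$ and $R$. Initially $X=F=\emptyset$.

An *assignment* is a subset of $F$ with at most one edge at each resident and at least $t_h$ edges at each $h\in X$. For $Y\subseteq X$, let $N(Y)$ be its set of neighbors in $F$ and let $t(Y)=\sum_{h\in Y}t_h$. Call $Y$ *deficient* if $|N(Y)|<t(Y)$. By Hall's theorem, an assignment exists if and only if no set is deficient.

There are three operations.

- **Insert**$(h,F_h)$ adds a hospital $h\notin X$ with demand $0$ and edge set $F_h$.
- **Increase**$(h)$ adds 1 to $t_h$.
- **Clear**$(r)$ deletes all edges of $F$ at the resident $r$.

An operation *fails* if no assignment exists after it. In that case the structure returns an inclusionwise minimal deficient set $Z$. It then *purges* $Z$: it deletes all edges at $N(Z)$ and removes $Z$ from $X$.

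**Theorem 3.1.** *An assignment exists after every purge. Let $K$ be a known upper bound on $n+2$ plus the number of operations plus the number of inserted edges. Then the operations can be executed online and deterministically in $K^{1+o(1)}$ total time.*

The proof is given in Section 4.

**The search.** For the current vector $\tau$, define

$$A=E(\tau)\setminus E_0,\qquad A_1=A\cap C_1,\qquad A_2=A\setminus C_1,$$

$$d(h)=\max\{0,\ q_h-|A_1\cap\delta(h)|\}.$$

By Claim 2.2, an edge of $A_1$ has no admissible competitor at its resident. We keep these edges outside the data structure, and $d(h)$ counts the places that remain to be filled from $A_2$.

**Algorithm 1.** The strongly stable matching algorithm.

1. Set $\tau(h)=1$ for all $h\in H$.
2. While one of the following rules applies, execute the first one that does.
   - **(R1)** If a resident $r$ has an edge in $F\setminus A$, call Clear$(r)$.
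   - **(R2)** If an open hospital $h$ is not in $X$, call Insert$(h,A_2\cap\delta(h))$.
   - **(R3)** If some $h\in X$ has $t_h<d(h)$, call Increase$(h)$.

   If the call fails and returns $Z$, add 1 to $\tau(h)$ for every $h\in Z$.
3. Compute an assignment $M_2$ with exactly $t_h$ edges at each $h\in X$. Set $M=A_1\cup M_2$.
4. If $|M(h)|\le q_h$ for all $h$ and $M$ covers $R(\tau)$, return $M$. Otherwise report that there is no solution.

One change of $\tau$ can make many edges inadmissible, and another failure can occur before they have all been cleared. So $F$ may be outdated when a violator is found. The following properties are enough for our purposes.

**Observation 3.1.** *The following hold at the start of every iteration. They also hold after a failed operation, before the purge and the change of $\tau$.*

1. *Every hospital in $X$ is open, and $F\subseteq C_2\setminus(C_1\cup E_0)$.*
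2. *Every resident ties all of its edges in $F$.*
3. *Every $h\in X$ satisfies $A_2\cap\delta(h)\subseteq F$ and $t_h\le d(h)$.*

*Proof.* The value $\tau(h)$ is constant while $h$ stays in $X$, which gives part 1. Rule (R2) is used only when $F\subseteq A$, and it inserts edges of $A$. So part 2 follows from Claim 2.2(1).

Part 3 holds for $h$ when $h$ is inserted. While $h$ stays in $X$, the set $A\cap\delta(h)$ can only shrink, by Claim 2.1. Hence $d(h)$ can only grow, and (R3) preserves $t_h\le d(h)$.

It remains to check that an edge $e=hr$ that leaves $F$ while $h$ stays in $X$ is inadmissible. Suppose $e$ is deleted by Clear$(r)$. Some edge of $F$ at $r$ is inadmissible, so all of them are, by parts 1 and 2 and Claim 2.2(2). Suppose instead that $e$ is deleted in the purge of $Z$. Then $r$ ties $e$ with an edge $f\in F$ at a hospital of $Z$. The change of $\tau$ puts $f$ into $C_1$, and so $e$ violates (b). ∎

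The central invariant is the counterpart of the main lemma of [15].

**Lemma 3.1.** *Let $\sigma$ be a dual certificate for a solution $M^*$. Then $\tau\le\sigma$ throughout Algorithm 1.*

We first derive correctness and the running time, and prove Lemma 3.1 at the end of the section.

**Correctness of the algorithm.**

**Lemma 3.2.** *Any set $M$ returned by Algorithm 1 is a solution. If a solution $M^*$ exists, then the algorithm returns one that covers the same residents as $M^*$.*

*Proof.* When the loop ends, $F\subseteq A_2$, the set $X$ consists of all open hospitals, and $t_h=d(h)$ on $X$. Thus $M\subseteq A$, and $|M(h)|\ge q_h$ for every open $h$. By Claim 2.2(1), $M$ has at most one edge at each resident. If $M$ passes the test in line 4, it is therefore a solution by Lemma 2.1.

Now let $M^*$ be a solution with certificate $\sigma$. By Lemma 3.1, $\tau\le\sigma$. We claim that $|M^*(h)|\le|M(h)|$ for every hospital $h$. This is clear if $h$ is open under $\tau$. Otherwise $\tau(h)=\sigma(h)=k_h+1$. Then $\delta(h)\subseteq C_1$, and Claim 2.1 gives $M^*(h)\subseteq A_1\subseteq M$.

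Summing over all hospitals, we get

$$|M^*|\le|M|\le|R(\tau)|\le|R(\sigma)|=|M^*|.$$

So equality holds everywhere. In particular, $|M(h)|=|M^*(h)|\le q_h$ for all $h$, and $M$ covers exactly $R(\tau)=R(\sigma)$. Hence $M$ is returned. ∎

**Running time.** A hospital is inserted at most once for each of its ties. So there are at most $m$ insertions, and each edge is inserted at most once. Every Clear deletes an edge. The number of successful Increase calls following Insert$(h,F_h)$ for that copy of $h$ is at most $|F_h|$. Every failed Increase removes a hospital from $X$. Thus there are at most $4m$ operations, and Theorem 3.1 applies with $K=O(m)$.

We can maintain $E(\tau)$ in $O(m)$ total time. Each resident stores its best position in $C_1$, its best position in $C_2$, and the list of its admissible edges. These edges are all tied. Each edge $f$ enters $C_2$ at most once and $C_1$ at most once, and we handle these events one at a time.

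- When $f$ enters $C_2$, we empty the list if $f$ is better than its members. The two stored positions tell us whether $f$ joins the list.
- When $f$ enters $C_1$, we remove all members other than $f$, unless they are better than $f$.

Each event takes constant time plus the number of removals, and an edge joins a list at most once. The values $d(h)$ and work lists for the three rules are updated along the way. Line 3 is one maximum flow computation, which takes $m^{1+o(1)}$ time [3].

Thus Theorem 1.1 follows once Lemma 3.1 and Theorem 3.1 are proved.

*Proof of Lemma 3.1.* Initially $\tau\le\sigma$. Assume that this holds when an operation fails and returns $Z$, and consider the state just before the purge. We must show that

$$Z'=\{h\in Z:\tau(h)=\sigma(h)\}$$

is empty. Suppose it is not.

Let $h\in Z'$. It is open under $\sigma$, so $|M^*(h)|=q_h$. By Claim 2.1, $M^*(h)\subseteq A$. Hence at least $d(h)$ edges of $M^*(h)$ lie in $A_2$. By Observation 3.1(3), these edges lie in $F$ and $d(h)\ge t_h$. So the set $P$ of residents joined to $Z'$ by edges of $M^*\cap F$ satisfies $|P|\ge t(Z')$.

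Since $Z$ is a minimal deficient set and $Z'\ne\emptyset$, we also have $|N(Z\setminus Z')|\ge t(Z\setminus Z')$. Both $P$ and $N(Z\setminus Z')$ lie in $N(Z)$, and $|N(Z)|<t(Z)$. Hence they share a resident $r$.

Let $e\in F$ be the edge of $M^*$ at $r$, and let $f=h'r\in F$ with $h'\in Z\setminus Z'$. Then $f\ne e$ and $\mathrm{rk}(f)=\tau(h')<\sigma(h')$, so $f\in C_1(\sigma)$. As $e\in E(\sigma)$, condition (b) gives $e\succ_r f$. This contradicts Observation 3.1(2). ∎

## 4 Finding Deficient Sets

This section proves Theorem 3.1. We may assume $K\ge100$.

**Usable arcs.** Add a root $\rho$. Direct each edge $hr\in F$ from $h$ to $r$, and add an arc $\rho v$ for each $v\in X\cup R$. An assignment $M$ defines a flow $\varphi$. It equals 1 on the edges of $M$ and on the arcs $\rho r$ with $r$ unmatched. It equals $|M(h)|-t_h$ on $\rho h$, and 0 elsewhere. Its net inflows are

$$\beta(r)=1\quad(r\in R),\qquad \beta(h)=-t_h\quad(h\in X),\qquad \beta(\rho)=t(X)-|R|.$$

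We set $\beta=0$ at all other vertices. Conversely, every nonnegative integral flow with net inflows $\beta$ comes from an assignment.

Call an arc *usable* if some assignment sends positive flow along it. Then Increase$(v)$ or Clear$(v)$ fails exactly when $\rho v$ is not usable. The usable arcs also identify the set to be returned.

**Lemma 4.1.** *Suppose that an assignment exists and that Increase$(v)$ or Clear$(v)$ is about to fail. In the graph before the operation, let $W$ be the smallest set that contains $v$ and is closed under these rules:*

- *if $h\in W$ and $hr\in F$, then $r\in W$;*
- *if $r\in W$ and $hr\in F$ is usable, then $h\in W$.*

*Let $Z=W\cap X$. Then $W=Z\cup N(Z)$. Every assignment matches all of $N(Z)$ to $Z$ and has exactly $t_h$ edges at each $h\in Z$. After the operation, $Z$ is the unique minimal deficient set.*

*Proof.* Let $Y$ be any set that is deficient after the operation. The operation raises $t(Y)-|N(Y)|$ by 1 if $v\in Y\cup N(Y)$, and leaves it unchanged otherwise. So before the operation, $v\in Y\cup N(Y)$ and $|N(Y)|=t(Y)$.

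Every assignment therefore matches all of $N(Y)$ to $Y$, with exactly $t_h$ edges at each $h\in Y$. It follows that $Y\cup N(Y)$ is closed under both rules. Hence it contains $W$, and $Z\subseteq Y$.

Take any assignment. Each resident of $W$ is matched, and by the second rule its partner lies in $Z$. Each $h\in Z$ has exactly $t_h$ partners, and by the first rule $N(Z)\subseteq W$. Hence $W\cap R=N(Z)$ and $|N(Z)|=t(Z)$. Since $v\in W$, the operation makes $Z$ deficient. We have seen that every deficient set contains it. ∎

The next lemma shows that an unusable arc is always witnessed by a cut.

**Lemma 4.2.** *Suppose that an assignment exists. Let $L$ be a set of arcs that contains all usable arcs and some unusable arc $e$. Then there is a vertex set $S$ with $\beta(S)=0$ such that $e$ enters $S$ and no arc of $L$ leaves $S$.*

*Proof.* Let $\varphi$ be the flow of an assignment; its support lies in $L$. Consider the arcs of $L$ together with the reverses of the arcs with $\varphi>0$. Let $S$ be the set of vertices reachable from the head of $e$ in this digraph.

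If the tail of $e$ were in $S$, we could send one unit around a cycle through $e$, and $e$ would be usable. So $e$ enters $S$. No arc of $L$ leaves $S$, and the arcs entering $S$ carry no flow. Hence $\beta(S)=0$. ∎

**Potentials.** We maintain a set of *live* arcs, which will contain all usable arcs. An edge that stops being live remains in $F$. We also maintain a potential $\pi_v$ for each vertex. The *slacks* of the arcs are

$$s_{hr}=\pi_r-\pi_h,\qquad s_{\rho r}=\pi_r-\pi_\rho,\qquad s_{\rho h}=\pi_h-\pi_\rho+2.$$

The dual objective is

$$D=\sum_v\beta(v)\pi_v=\sum_{r\in R}(\pi_r-\pi_\rho)-\sum_{h\in X}t_h(\pi_h-\pi_\rho).\tag{1}$$

**Lemma 4.3.** *Suppose that an assignment exists and every usable arc has positive slack. Then $D\ge0$, and every usable arc has slack at most $D+2K$.*

*Proof.* The flow $\varphi$ of any assignment satisfies

$$\sum_e\varphi_es_e=D+2\sum_{h\in X}\varphi_{\rho h}.$$

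All terms on the left are nonnegative. An assignment with exactly $t_h$ edges at each $h$ gives $D\ge0$. For a usable arc $e$, choose an assignment with $\varphi_e\ge1$ and use $\sum_h\varphi_{\rho h}\le|R|\le K$. ∎

Let $T=K^2$ and define

$$\psi(s)=\frac1s+\ln\frac{2T}{s},\qquad w(s)=-\psi'(s)=\frac1{s^2}+\frac1s,\qquad \Phi=D+\sum_{e\text{ live}}\psi(s_e).$$

Note that $\psi(s)\ge1/s>0$ for $0<s\le2T$. We will decrease $\Phi$ by raising $\pi$ on one side of a cut.

**Min-ratio cuts.** The cuts come from the following data structure. For edge capacities $u$, let $u(\partial S)$ be the total capacity of the edges with exactly one end in $S$.

**Fact 4.1** (van den Brand, Chen, Kyng, Liu, Meierhans, Probst Gutenberg, and Sachdeva [2]). *Let $\Gamma$ be a changing undirected graph on a vertex set $V$. Assume that it is always connected, has $O(K)$ vertices and edges, and has capacities between $K^{-O(1)}$ and $K^{O(1)}$. Let $g,\pi\in\mathbb R^V$ with $g(V)=0$. There are $\alpha=K^{o(1)}$ with $\alpha\ge 1$ and a deterministic data structure that, given $\varepsilon\in(0,1)$, supports the following.*

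1. *An* update *inserts or deletes an edge, or adds a number to one entry of $g$ and subtracts it from another.*
2. *The structure maintains a pair $(\gamma,\kappa)$ and an implicit set $S\subseteq V$ with $g(S)=\gamma\le0$, $u(\partial S)\le\kappa$, and*
$$\frac\gamma\kappa\ \le\ \frac1\alpha\ \min_{\emptyset\ne S'\subsetneq V}\frac{g(S')}{u(\partial S')}.$$
3. *A* step *of length $0<\eta\le1/\kappa$ adds $\eta$ to $\pi$ on $S$, up to a common shift of all potentials. It* reports *a set of edges. This set includes every edge $vv'$ for which $u_{vv'}(\pi_v-\pi_{v'})$ has changed by at least $\varepsilon$ since the edge was inserted or last reported.*
4. *A potential can be read in $K^{o(1)}$ amortized time.*

*A sequence of $k\le K^{O(1)}$ updates and steps takes $(K+k)K^{o(1)}/\varepsilon$ time, including the reports.*

This is the min-ratio cut data structure of [2], where a step is called toggling a cut. Capacities there are normalized to be at least 1, which is a matter of scaling.

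**The implementation.** Let $\varepsilon=1/(40\alpha)$, and let $\omega$ be the largest power of two that is at most $\varepsilon/(KT)$.

The vertices of $\Gamma$ are $H\cup R\cup\{\rho\}$ and one extra vertex. The extra vertex is permanently joined to all others by edges of capacity $\omega$. These edges keep $\Gamma$ connected, and we ignore their reports.

The other edges of $\Gamma$ are the live arcs. Each live arc $e$ has a *recorded slack* $\tilde s_e$. Its capacity $u_e$ is $w(\tilde s_e)$ rounded up to a multiple of $\omega$. We maintain

$$g(v)=\beta(v)-\sum_{e\text{ live, entering }v}u_e+\sum_{e\text{ live, leaving }v}u_e,$$

which approximates the gradient of $\Phi$. A change to one arc or one demand needs $O(1)$ updates. By storing an additive offset for each vertex, we can reset the potential of any vertex that has no live arc.

To *record* a live arc $e$, we read its slack $s_e$. If $s_e>T$, the arc stops being live and is deleted from $\Gamma$. Otherwise we set $\tilde s_e=s_e$ and insert or reinsert it with its new capacity. To *create* an arc is to make it live and record it. To *renew* a resident $r$ is to set $\pi_r=\pi_\rho+1$ and create $\rho r$.

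At the start we renew every resident. The operations are executed as follows.

- **Insert**$(h,F_h)$. Set $\pi_h=\pi_\rho-1$. Create $\rho h$, and create each $hr\in F_h$ for which $\rho r$ is live.
- **Increase**$(v)$ or **Clear**$(v)$ with $\rho v$ live. Change the demand or delete the edges.
- **Increase**$(v)$ or **Clear**$(v)$ with $\rho v$ not live. Compute $W$ and $Z$ as in Lemma 4.1, using live arcs in place of usable ones. Delete all arcs incident with $W$, remove $Z$ from $X$, and renew the residents of $W$. Return $Z$.

After each operation we run Algorithm 2.

**Algorithm 2.** Removing the unusable arcs.

1. While $\gamma/\kappa\le-1/(2\alpha)$, repeat lines 2 and 3.
2. Take a step whose length $\eta$ is the power of two with $\varepsilon/2<\eta\kappa\le\varepsilon$.
3. Record every reported live arc $e$ with $u_e|s_e-\tilde s_e|\ge\varepsilon$.

Put $\Lambda=2K(3+\ln(2T))$. Since $K\ge100$, we have $\Lambda+2K\le T$.

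**Lemma 4.4.** *The following hold throughout.*

1. *After each operation, including any purge, an assignment exists. Every usable arc is live, and every live arc has $0<s_e\le2T$.*
2. *The initial value of $\Phi$ and all increases of $\Phi$ sum to at most $\Lambda$. Every step decreases $\Phi$ by at least $6\varepsilon^2$.*
3. *Whenever Algorithm 2 stops, every live arc is usable.*

*Proof.* We use induction over the events of the run. Before each operation the live arcs are exactly the usable ones. This is clear at the start and follows from part 3 afterwards. So failures are recognized correctly, and Lemma 4.1 applies.

*Operations.* Consider Insert$(h,F_h)$. Removing the edges at $h$ from a new assignment leaves an old assignment. So no old arc becomes usable, and $hr$ is usable only if $\rho r$ was. The created arcs have slacks $s_{\rho h}=1$ and $s_{hr}=s_{\rho r}+1$. By Lemma 4.3, $s_{\rho r}\le D+2K\le\Lambda+2K\le T$, so these slacks lie in $[1,2T]$. The value $D$ is unchanged because $t_h=0$.

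A successful Increase or Clear only shrinks the set of assignments, and no arc becomes usable. Increase$(h)$ changes $D$ by $\pi_\rho-\pi_h=2-s_{\rho h}<2$. Clear$(r)$ only removes positive terms from $\Phi$.

Consider a failed operation, and let $M$ be an assignment before it. Let $M_Z$ be its set of edges at $Z$. By Lemma 4.1, $M\setminus M_Z$ is an assignment after the purge. Conversely, adding $M_Z$ to any new assignment gives an old one. So no arc disjoint from $W$ becomes usable. The only other arcs left are the root arcs of the renewed residents, and these are live.

Before the purge, the vertices of $W$ contribute $\sum_{e\in M_Z}s_e\ge0$ to the right side of (1). Afterwards each renewed resident contributes 1.

A resident renewed in a purge has just lost an edge of $F$. Hence at most $2K$ arcs are ever created. Each has slack at least 1 when created, so it adds at most $1+\ln(2T)$ to the sum in $\Phi$. A renewal also adds 1 to $D$. Together with the Increase calls, the total is at most $2K(2+\ln(2T))+2K=\Lambda$.

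*Recording.* By Lemma 4.3, a usable arc has slack at most $D+2K\le\Phi+2K\le T$. So it stays live. Dropping any other arc decreases $\Phi$.

Since $D\ge0$, every live arc satisfies $1/s_e\le\psi(s_e)\le\Phi\le T$. Thus all recorded slacks lie in $[1/T,T]$, and

$$\frac1T\le\frac1{\tilde s_e}\le w(\tilde s_e)\le u_e\le(1+\varepsilon)\,w(\tilde s_e)\le 4T^2.\tag{2}$$

In particular, the capacities are in the range required by Fact 4.1.

*Steps.* Just after an arc is recorded or its report is handled, $u_e|s_e-\tilde s_e|<\varepsilon$. By the reporting guarantee, this quantity is below $2\varepsilon$ before every step. During a step it changes by at most $\eta\,u(\partial S)\le\varepsilon$. So (2) gives

$$|s_e-\tilde s_e|\le3\varepsilon\tilde s_e$$

at every point of the step. In particular, $0<s_e\le2T$.

The ratio $w(s_e)/w(\tilde s_e)$ lies between $(1+3\varepsilon)^{-2}\ge1-6\varepsilon$ and $(1-3\varepsilon)^{-2}\le1+7\varepsilon$, as $\varepsilon\le1/40$. With (2), this gives $|w(s_e)-u_e|\le8\varepsilon u_e$.

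At every point of the step, the derivative of $\Phi$ with respect to the step length is

$$\beta(S)-\sum_{e\text{ live, entering }S}w(s_e)+\sum_{e\text{ live, leaving }S}w(s_e)\ \le\ g(S)+8\varepsilon\kappa\ \le\ -12\varepsilon\kappa.$$

The last inequality uses $g(S)=\gamma\le-\kappa/(2\alpha)=-20\varepsilon\kappa$. Hence $\Phi$ decreases by at least $12\varepsilon\kappa\eta\ge6\varepsilon^2$.

*Stopping.* Suppose some live arc is unusable. Apply Lemma 4.2 to the set of live arcs, and call the resulting set $S'$. Let $U$ be the total capacity of the live arcs entering $S'$. Then $g(S')=-U$, and $U\ge1/T$ by (2). Also

$$u(\partial S')\le U+K\omega\le2U.$$

So the minimum ratio is at most $-1/2$, and $\gamma/\kappa\le-1/(2\alpha)$. Thus Algorithm 2 does not stop in this state. ∎

*Proof of Theorem 3.1.* Correctness follows from Lemmas 4.1 and 4.4. The search for $W$ takes time linear in the number of hospitals and edges that are then removed, so all searches take $O(K)$ time.

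Since $\Phi\ge0$, Lemma 4.4 bounds the number of steps by

$$\frac{\Lambda}{6\varepsilon^2}=O(\alpha^2K\log K)=K^{1+o(1)}.$$

In one step, the changes $\Delta s_e$ satisfy $\sum_{e\text{ live}}u_e|\Delta s_e|\le\eta\kappa\le\varepsilon$. An arc is recorded in line 3 only after it has accumulated at least $\varepsilon$ of this movement since it was last recorded. Hence line 3 performs at most as many recordings as there are steps.

There are therefore $K^{1+o(1)}$ updates and steps. By Fact 4.1 they take $K^{1+o(1)}$ time. This also bounds the number of reports, and so the time for reading the reported slacks.

Finally, each step has $\omega\le\kappa\le2\alpha|\gamma|$, so $\eta$ is a power of two between $K^{-O(1)}$ and $K^{O(1)}$. All slacks, capacities, and entries of $g$ are thus exact numbers of $O(\log K)$ bits. ∎

## 5 Strongly Stable Matchings with Forced/Forbidden Edges

Algorithm 1 already handles forbidden edges. As in [15], forced edges reduce to forbidden ones.

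*Proof of Theorem 1.2.* If two edges of $E^+$ share a resident, no matching contains $E^+$. Otherwise let

$$E_0=E^-\cup\bigcup_{hr\in E^+}\bigl(\delta(r)\setminus\{hr\}\bigr),$$

and run Algorithm 1. If it returns a matching that contains $E^+$, output that matching. In every other case, answer that no matching with the required properties exists.

Any output is correct by Lemma 3.2. Suppose that a matching $M^*$ with the required properties exists. It avoids $E_0$, so by Lemma 3.2 the algorithm returns a solution $M$ that covers the same residents. For each $hr\in E^+$, the resident $r$ is therefore matched in $M$. Its only edge outside $E_0$ is $hr$. Hence $E^+\subseteq M$. ∎

The *regret* of a matching is the worst position that one of its edges has in the list of either endpoint. Regret at most $k$ is enforced by forbidding all edges whose position exceeds $k$ at either end. Binary search on $k$ gives the following.

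**Corollary 5.1.** *A strongly stable matching of minimum regret, if one exists, can be found in deterministic $m^{1+o(1)}$ time.*

## 6 Conclusions

Strongly stable matchings in the marriage and hospitals/residents models can be computed in almost-linear time, also with forced and forbidden edges. Both layers of the algorithm work with dual objects: the outer one moves a chain, and the inner one moves potentials. A matching is computed only once, at the end.

The subpolynomial factor comes from [2, 3], and we make no claim of practical speed. We have not treated capacities on both sides, the roommates problem, or the representation of all strongly stable matchings. It would also be interesting to allow residents to have partial orders, a model studied for unit capacities in [4]. Claim 2.2(2) fails there, so single edges would have to be deleted, and arcs that were unusable could become usable again.

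## Appendix A. Examples of Algorithm Execution

We write $\tau=(\tau(a),\tau(b),\tau(c))$ and take $E_0=\emptyset$.

**Example 1.** Consider the first instance of Section 1.

1. For $\tau=(1,1,1)$ we have $A=\{ax,bx,cy,cz\}$, and all hospitals are inserted. Increase$(c)$ and Increase$(a)$ succeed. Increase$(b)$ fails and returns $\{a,b\}$.
2. For $\tau=(2,2,1)$ we have $A=\{ay,bz\}$, while $F=\{cy,cz\}$. Clear$(y)$ succeeds. Clear$(z)$ fails and returns $\{c\}$.
3. For $\tau=(2,2,2)$ we have $A=\{ay,bz,cx\}$. All further operations succeed, and the algorithm returns these three edges.

**Example 2.** Now let $x$ tie all three hospitals. The first two stages are unchanged. For $\tau=(2,2,2)$ the edge $cx$ violates (b), since $x$ ties it with $ax\in C_1$. So $c$ is inserted without edges, Increase$(c)$ fails, and $\tau$ becomes $(2,2,3)$. The loop ends, and line 3 gives $M=\{ay,bz\}$. This does not cover $x\in R(\tau)$, so the algorithm reports that there is no solution.

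## References

[1] B. Bosek, D. Leniowski, P. Sankowski, and A. Zych. Online bipartite matching in offline time. FOCS 2014.

[2] J. van den Brand, L. Chen, R. Kyng, Y. P. Liu, S. Meierhans, M. Probst Gutenberg, and S. Sachdeva. Almost-linear time algorithms for decremental graphs: min-cost flow from duality. FOCS 2024.

[3] J. van den Brand, L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachd, and A. Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. FOCS 2023.

[4] Á. Cseh and A. Juhos. Pairwise preferences in the stable marriage problem. STACS 2019.

[5] L. Chen, R. Kyng, Y. P. Liu, S. Meierhans, and M. Probst Gutenberg. Almost-linear time algorithms for incremental graphs: cycle detection, SCCs, s-t shortest path, and minimum-cost flow. STOC 2024.

[6] L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, and S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. FOCS 2022.

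[7] Á. Cseh and K. Heeger. The stable marriage problem with ties and restricted edges. *Discrete Optimization* 36, 2020.

[8] G. Demange, D. Gale, and M. Sotomayor. Multi-item auctions. *Journal of Political Economy* 94, 1986.

[9] D. Gale and L. S. Shapley. College admissions and the stability of marriage. *American Mathematical Monthly* 69, 1962.

[10] D. Gusfield and R. W. Irving. *The Stable Marriage Problem: Structure and Algorithms*. MIT Press, 1989.

[11] R. W. Irving. Stable marriage and indifference. *Discrete Applied Mathematics* 48, 1994.

[12] R. W. Irving, D. F. Manlove, and S. Scott. Strong stability in the hospitals/residents problem. STACS 2003.

[13] N. Kamiyama. Non-uniformly stable common independent sets. arXiv:2601.11153, 2026.

[14] T. Kavitha, T. Király, J. Matuschke, I. Schlotter, and U. Schmidt-Kraepelin. The popular assignment problem: when cardinality is more important than popularity. SODA 2022.

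[15] T. Kavitha, K. Makino, I. Schlotter, and Y. Yokoi. Arborescences, colorful forests, and popularity. SODA 2024.

[16] T. Kavitha, K. Mehlhorn, D. Michail, and K. Paluch. Strongly stable matchings in time $O(nm)$ and extension to the hospitals-residents problem. STACS 2004; *ACM Transactions on Algorithms* 3, 2007.

[17] A. Kunysz. A faster algorithm for the strongly stable $b$-matching problem. CIAC 2019.

[18] A. Kunysz, K. Paluch, and P. Ghosal. Characterisation of strongly stable matchings. SODA 2016.

[19] D. F. Manlove. Stable marriage with ties and unacceptable partners. Technical Report TR-1999-29, University of Glasgow, 1999.

[20] D. F. Manlove. *Algorithmics of Matching Under Preferences*. World Scientific, 2013.
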